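\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\Omega_b}
\newcommand{\Of}{\Omega_f}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\sX}{\mathsf X}

\begin{document}
\title{\sc Removing the Interface Regularization in a Fluid-Poroelastic Structure Interaction Problem with Nonlinear Geometric Coupling}
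\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-dimensional Navier-Stokes equations in direct contact with a Biot medium along a moving interface. Kuan, \v Cani\'c and Muha constructed weak solutions to a version of this problem in which the displacement is mollified at scale $\delta$, on a time interval depending on $\delta$. We show that these solutions are unique, satisfy the energy equality, and exist until the geometry degenerates. We then let $\delta\to0$.

For a poroviscoelastic medium we prove local existence and uniqueness for the \emph{original, non-regularized} problem, with initial data any positive amount smoother than $L^2$ for the velocities and the pore pressure and $H^2$ for the displacement. The regularized solutions exist for a time independent of $\delta$. They converge to this solution up to an explicit time, determined by a boundary layer, which cannot be improved. For a purely poroelastic medium the existence time cannot be made independent of $\delta$, and weak-classical consistency fails even for arbitrarily small stationary solutions.
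\end{abstract}

\section{Introduction}

This manuscript concerns a fluid-poroelastic structure interaction (FPSI) problem in which a Biot medium is immersed in a viscous incompressible fluid, with no plate between the two. The interface moves with the trace of the Biot displacement. At finite energy this trace need not be continuous, so the energy does not even define the fluid domain.

Kuan, \v Cani\'c and Muha \cite{KCM} overcame this difficulty with their \emph{regularized interface method}. The displacement is extended across the interface and mollified at scale $\delta$, and the coupling terms are modified so as to keep the energy balance. Their main result \cite[Theorem 4.1]{KCM} gives, for each $\delta>0$, a weak solution on a short time interval depending on $\delta$. It does not address uniqueness or the solvability of the original problem. In their concluding section they anticipate \emph{weak-classical consistency}: if the original problem has a smooth solution on $[0,T]$, then the regularized solutions should exist on all of $[0,T]$ and converge to it.

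We prove the following. In the statements about $\delta\to0$, the extension operator is a standard $C^1$ reflection.
\begin{enumerate}
\item For fixed $\delta$ the weak solution is unique, satisfies the energy equality, and continues until the geometry degenerates (Theorem \ref{thm:fixed}).
\item For a poroviscoelastic medium, the original problem has a unique local solution, with no smallness assumption on the data (Theorem \ref{thm:orig}).
\item In that case the regularized solutions exist and converge to this solution on $[0,T]$ for every $T<T_\sharp$, where $T_\sharp>0$ is explicit and independent of $\delta$ (Theorem \ref{thm:limit}). A suitable choice of reflection gives consistency on any prescribed compact interval of existence (Corollary \ref{cor:choice}).
\item For each fixed reflection, and Biot-Willis coefficient $\alpha\ne1$, the anticipated statement is false (Theorem \ref{thm:counter}). In the poroviscoelastic case the regularized solutions can break down at time $T_\sharp+o(1)$, although the classical solution is global. In the purely poroelastic case they can break down at time $O(\delta)$, and they break down in bounded time for arbitrarily small data.
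\end{enumerate}

One mechanism is behind both the positive and the negative results. The regularization replaces the traction on the interface by a force spread over a layer of width $\delta$. The strain in this layer differs from the true strain by an amount of order one. The energy norm does not see this error, but the Jacobian does. Viscosity keeps the error in the layer, where it can be computed. Without viscosity, the error travels inwards as a pulse and focuses.

Sections \ref{sec:problem} and \ref{sec:weak} describe the problem and its weak formulation, and Section \ref{sec:main} states the results. Section \ref{sec:linear} treats the linear subproblems, which are coupled in Section \ref{sec:coupled}. The limit $\delta\to0$ is taken in Section \ref{sec:limit}, and the counterexamples occupy Section \ref{sec:counter}. Section \ref{sec:concl} lists what remains open.

\section{Problem description}\label{sec:problem}

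\subsection{The geometry of the problem}

As in \cite{KCM}, let $\Omega=\{|x|<2\}\subset\R^2$, $\Ob=\{|x|<1\}$, $\Of=\{1<|x|<2\}$, $\Gamma=\partial\Ob$ and $\Sigma=\partial\Omega$. We write $x=r\omega$ with $\omega=(\cos\theta,\sin\theta)$.

A map $\Phi\in C^1(\overline{\Ob};\R^2)$ is \textbf{admissible} if it is injective, has positive Jacobian on $\overline{\Ob}$, and maps $\overline{\Ob}$ into $\Omega$. When the Jacobian is positive, injectivity on $\Gamma$ implies injectivity on $\overline{\Ob}$ \cite{MO}.

Let $\varphi\ge0$ be a smooth radial function of integral one supported in the unit disc, and let $\varphi_\delta=\delta^{-2}\varphi(\cdot/\delta)$. Let $E$ be a strong $1$-extension operator for $\Ob$, that is, one bounded on $L^q$ and $W^{1,q}$ for $1\le q<\infty$. Set
\[
R_\delta\psi=(\varphi_\delta*E\psi)|_{\Ob}\quad(\delta>0),\qquad R_0\psi=\psi,
\]
and write $R=R_\delta$. We call $E$ a \textbf{reflection} if, for $r>1$,
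\begin{equation}\label{refl}
E\psi(r\omega)=\chi_E(r)\sum_j a_j\,\psi\big((1-b_j(r-1))\omega\big),\qquad b_j>0,\quad\sum_ja_j=1,\quad\sum_ja_jb_j=-1 .
\end{equation}
The sum is finite. The smooth cutoff $\chi_E$ equals one on some $[1,1+\delta_0]$ with $\delta_0<\frac12$, and all reflected radii exceed $\frac12$ on its support. The usual strong $1$-extension \cite[Theorem 5.19]{AF} has $a=(3,-2)$ and $b=(1,2)$. For a reflection we always take $\delta\le\delta_0$.

The Biot displacement $\eta$ and the pore pressure $p$ are defined on $\Ob$. The displacement determines
\begin{gather*}
\Phi=\id+R\eta,\qquad \zeta=\partial_t\Phi,\qquad A=\operatorname{cof}\nabla\Phi,\qquad J=\det\nabla\Phi,\qquad K=\kappa J^{-1}A^TA,\\
N=-A\omega\ \text{ and }\ \tau=\partial_\theta\Phi\ \text{ on }\Gamma,\qquad \Of(t)=\Omega\setminus\Phi(t,\overline{\Ob}).
\end{gather*}
The rescaled normal $N$ points out of the fluid, as the energy balance requires. Fluid quantities written on $\Gamma$ are understood to be composed with $\Phi$.

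\subsection{The subproblems and the coupling conditions}

Fix $\rho,c_0,\kappa,\nu,\mu_e,\lambda_e>0$ and $\alpha,\beta\ge0$. The medium is \textbf{poroviscoelastic} if $\mu_v,\lambda_v>0$ and \textbf{purely poroelastic} if $\mu_v=\lambda_v=0$. Let $D$ be the symmetric gradient. For $i\in\{e,v\}$ put
\[
\sigma_i(\eta)=2\mu_iD(\eta)+\lambda_i(\dv\eta)I,\qquad \langle L_i\eta,\psi\rangle=\int_{\Ob}\sigma_i(\eta):\nabla\psi .
\]
With $u$ the fluid velocity, define
\begin{equation}\label{loads}
g=-pN+\beta|\tau|^{-1}\big((\zeta-u)\cdot\tau\big)\tau,\qquad f=-\alpha A\nabla p,\qquad h=-g-\big(\tfrac12|u|^2+\alpha p\big)N .
\end{equation}
We call $\ell=(f,h)$ the \textbf{load}. The original problem, $\delta=0$, consists of
\begin{gather*}
\rho\eta_{tt}-\dv\big(\sigma_e(\eta)+\sigma_v(\eta_t)\big)=f,\qquad c_0p_t+\alpha A:\nabla\zeta=\dv(K\nabla p)\qquad\text{in }\Ob,\\
u_t+(u\cdot\nabla)u=\dv\sigma_f,\qquad \dv u=0,\qquad\sigma_f=2\nu D(u)-\pi I\qquad\text{in }\Of(t),
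\end{gather*}
together with $u=0$ on $\Sigma$ and the coupling conditions
\[
(u-\zeta)\cdot N=K\nabla p\cdot\omega,\qquad \sigma_fN=g+\tfrac12|u|^2N,\qquad\big(\sigma_e(\eta)+\sigma_v(\eta_t)\big)\omega=h\qquad\text{on }\Gamma .
\]
These express conservation of mass, the pressure balance and Beavers-Joseph-Saffman law, and the balance of stress.

\textbf{Finite-energy data} are $\eta(0)=\eta_0\in H^1$, $\eta_t(0)=\xi_0\in L^2$, $p(0)=p_0\in L^2$, and a divergence-free field $u_0\in L^2(\Of(0))$ with zero normal trace on $\Sigma$.

\subsection{A discussion of past work}

On fixed domains, Avalos, Gurvich and Webster \cite{AGW} solved the linear Biot-Stokes problem, and Avalos and Webster \cite{AW} proved uniqueness of its weak solutions. Binz, Hieber and Roy \cite{BHR} obtained strong solutions for a poroviscoelastic medium coupled to the Navier-Stokes equations across a fixed interface.

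For a moving interface carrying a plate, regularized weak solutions were constructed in two dimensions in \cite{JMPA} and in three in \cite{BCM}. The paper \cite{JMPA} also proves weak-classical consistency for a poroviscoelastic medium, assuming that a classical solution exists. Its regularization leaves the interface itself unsmoothed, and our counterexamples do not concern that model. For direct contact along a moving interface, we know of no earlier uniqueness theorem and no existence theorem with $\delta=0$. For impermeable bodies, see \cite{CS} on smooth solutions and \cite{GS,SS} on uniqueness.

Several of our tools are borrowed. We use the Piola transformation for moving fluid domains \cite{IW}, half derivatives in time for parabolic equations \cite{Kaplan,LM}, an elementary case of \v Sne\u\i berg's stability principle \cite{Sn}, and continuation up to degeneracy as in \cite{CDEG}. Integrating a Kelvin-Voigt equation in time in order to control the strain is also a known device; see for instance \cite{Pego}.

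\section{Definition of the weak formulation}\label{sec:weak}

We abbreviate $L^q(0,T;H^m)$ by $L^qH^m$ and $C([0,T];H^m)$ by $CH^m$.

\subsection{Weak formulation on the physical domain}

The equations are, for all $\psi,\chi\in H^1(\Ob)$,
\begin{gather}
\rho\frac{d}{dt}\int_{\Ob}\eta_t\cdot\psi+\langle L_v\eta_t+L_e\eta,\psi\rangle=\langle R^*\ell,\psi\rangle:=\int_{\Ob}f\cdot R\psi+\int_\Gamma h\cdot R\psi,\label{biot}\\
c_0\frac d{dt}\int_{\Ob}p\chi+\int_{\Ob}K\nabla p\cdot\nabla\chi=\langle F_p,\chi\rangle:=-\alpha\int_{\Ob}\chi A:\nabla\zeta+\int_\Gamma\chi\,(u-\zeta)\cdot N,\label{pore}
\end{gather}
with the initial conditions above, and
\begin{multline}\label{fluid}
\int_0^T\!\!\int_{\Of(t)}\Big(-u\cdot w_t+(\nabla u-\nabla u^T)u\cdot w+2\nu D(u):D(w)\Big)\\
-\int_0^T\!\!\int_\Gamma\big((\zeta\cdot N)u+g\big)\cdot w=\int_{\Of(0)}u_0\cdot w(0).
\end{multline}
Here $u$ and $w$ are divergence free and vanish on $\Sigma$, and $w\in L^\infty H^1$, $w_t\in L^2L^2$, $w(T)=0$.

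\begin{definition}
Let $(u,\eta,p)$ satisfy \eqref{biot}--\eqref{fluid}, with $\Phi(t)$ admissible for every $t\in[0,T]$.
\begin{itemize}
\item For $\delta>0$ it is a \textbf{regularized interface weak solution} if $u,p\in L^\infty L^2\cap L^2H^1$, $\eta\in L^\infty H^1$ and $\eta_t\in L^\infty L^2$, and also $\eta_t\in L^2H^1$ in the poroviscoelastic case.
\item For $\delta=0$ it is a \textbf{regular solution} if, for some $s>0$ called its order, $\eta\in CH^{2+s}$ and $u,p,\eta_t\in L^\infty H^s\cap L^2H^{1+s}$.
\end{itemize}
On a half-open interval these conditions are imposed on each compact subinterval.
\end{definition}

For $\delta>0$ this is \cite[Definition 4.3]{KCM}, with the three test functions separated and the convective and pressure terms integrated by parts. We have made explicit the nondegeneracy of the geometry, under which the solutions of \cite{KCM} are constructed.

\subsection{Weak formulation on the fixed domain}

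Let $\Phi_*\in H^{2+\sigma}(\Ob)$, $\sigma>0$, be admissible. There is a diffeomorphism $\Psi_*\in H^{2+\sigma}$ of $\overline{\Of}$ onto $\overline\Omega\setminus\Phi_*(\Ob)$ which equals $\Phi_*$ on $\Gamma$ and $\id$ on $\Sigma$. To see this, extend $\Phi_*$ to a slightly larger disc and approximate it there in $C^1$ by smooth embeddings $\Phi_n$. By the disc theorem \cite{Palais}, $\Phi_n|_{\overline{\Ob}}$ extends to a smooth diffeomorphism of $\overline\Omega$ equal to $\id$ near $\Sigma$. Compose this extension with $\id+\chi(\Phi_*\circ\Phi_n^{-1}-\id)$, where $\chi$ is a cutoff equal to one near $\Phi_*(\overline{\Ob})$. The latter map is a diffeomorphism for large $n$, since it tends to $\id$ in $C^1$.

A \textbf{chart} around $\Phi_*$ is the assignment
\[
\Phi\mapsto\Psi=\Psi_*+\mathcal H(\Phi-\Phi_*),
\]
where $\mathcal H$ is harmonic extension from $\Gamma$ to $\Of$ with zero data on $\Sigma$. If $\Phi$ is close to $\Phi_*$ in $H^{3/2+s}(\Gamma)$ for some $s>0$, then $\Psi$ is $C^1$-close to $\Psi_*$ and is a diffeomorphism onto the fluid domain. We then say that $\Phi$ lies in the chart. Put
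\[
j=\det\nabla\Psi,\quad B=j^{-1}\nabla\Psi,\quad M=\nabla\Psi^TB,\quad u\circ\Psi=Bv,\quad\mathcal Dv=\nabla(Bv)(\nabla\Psi)^{-1}.
\]
The new unknown $v$ takes values in the fixed space $V_1=\{v\in H^1(\Of):\dv v=0,\ v|_\Sigma=0\}$. The closure $V_0$ of $V_1$ in $L^2$ consists of the divergence-free fields with zero normal trace on $\Sigma$. Under the same transformation, the test fields in \eqref{fluid} correspond to fields in $L^\infty V_1\cap H^1V_0$.

Since $j_t=j\,(\dv(\Psi_t\circ\Psi^{-1}))\circ\Psi$, a change of variables turns \eqref{fluid} into
\begin{equation}\label{fluidref}
(Mv)'+\cA v=F_f\quad\text{in }V_1',\qquad (Mv)(0)=M(0)v_0,
\end{equation}
where
\begin{gather*}
\langle\cA v,w\rangle=2\nu\int_{\Of}j\operatorname{sym}\mathcal Dv:\operatorname{sym}\mathcal Dw,\qquad\langle F_f,w\rangle=-\int_{\Of}\mathsf b\cdot w+\int_\Gamma g\cdot Bw,\\
\mathsf b=\nabla\Psi^T\big[(\mathcal Dv-\mathcal Dv^T)Bv-(\mathcal Dv)\Psi_t\big]-\nabla\Psi_t^TBv .
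\end{gather*}
Test fields that are $C^1$ in time, as in \cite{KCM}, suffice to obtain \eqref{fluidref}. We also write $\langle\cB p,\chi\rangle=\int_{\Ob}(K\nabla p\cdot\nabla\chi+p\chi)$, so that \eqref{pore} reads $c_0p'+\cB p=p+F_p$.

\section{Main results and proof strategy}\label{sec:main}

\begin{theorem}\label{thm:fixed}
Let $\delta>0$, let $E$ be any strong $1$-extension, and let the medium be of either type. Take finite-energy data with $\id+R_\delta\eta_0$ admissible. Then there are $T_\delta\in(0,\infty]$ and a regularized interface weak solution on $[0,T_\delta)$ such that every regularized interface weak solution with these data is a restriction of it. The energy
\[
\mathcal E=\frac12\int_{\Of(t)}|u|^2+\frac12\int_{\Ob}\big(\rho|\eta_t|^2+c_0p^2\big)+\frac12\langle L_e\eta,\eta\rangle
\]
satisfies, for all $t<T_\delta$,
\begin{multline}\label{energy}
\mathcal E(t)+\int_0^t\Big(2\nu\int_{\Of(t')}|D(u)|^2+\langle L_v\eta_t,\eta_t\rangle\\
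+\int_{\Ob}K\nabla p\cdot\nabla p+\beta\int_\Gamma\frac{((\zeta-u)\cdot\tau)^2}{|\tau|}\Big)dt'=\mathcal E(0).
\end{multline}
If $T_\delta<\infty$, then as $t\uparrow T_\delta$ the map $\Phi(t)$ converges in $C^1$ to a map that is not admissible.
\end{theorem}

Unlike \cite[Theorem 4.1]{KCM}, this does not assume that the harmonic extension of the initial interface is a diffeomorphism.

\begin{theorem}\label{thm:orig}
Let the medium be poroviscoelastic. Take finite-energy data with $u_0,\xi_0,p_0\in H^{s_0}$ and $\eta_0\in H^{2+s_0}$ for some $s_0>0$, and with $\id+\eta_0$ admissible. Then the original problem has a unique regular solution on a maximal interval $[0,T_0)$, with $T_0>0$. It satisfies \eqref{energy}.
\end{theorem}

The condition on $\eta_0$ is the weakest in the scale $H^m$ that makes the Lagrangian map Lipschitz.

We now describe the boundary layer for a reflection \eqref{refl}. Let $\varphi_1(y)=\int\varphi(y,y')\,dy'$, and for $y\ge0$ set
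\begin{equation}\label{profile}
k(y)=\varphi_1(y)+\sum_j\frac{a_j}{b_j}\varphi_1\Big(\frac y{b_j}\Big),\qquad G(y)=\int_y^\infty k,\qquad \Lambda=\varphi_1*G^E .
\end{equation}
Here a function $Y$ on $[0,\infty)$ is extended to $\R$ by $Y^E(-y)=-\sum_ja_jb_jY(b_jy)$, which is how $E$ acts on normal derivatives. These functions are compactly supported. By \eqref{refl}, $G(0)=1$ and $\int_0^\infty G=0$.

Let $h$ be the traction of the solution in Theorem \ref{thm:orig}. At each point of $\Gamma$, define $d(t,\omega)$ by
\begin{equation}\label{dode}
Q_vd_t+Q_ed=-h,\qquad d(0)=0,\qquad Q_i=\mu_iI+(\mu_i+\lambda_i)\,\omega\otimes\omega .
\end{equation}
The function $d$ is continuous, since $h\in L^1C(\Gamma)$. Define
\[
T_\sharp=\sup\big\{T<T_0:\ J-\Lambda(y)\,d\cdot N>0\ \text{on }[0,T]\times\Gamma\text{ for all }y\ge0\big\}.
\]
Then $T_\sharp>0$, because $d(0)=0$. We give the regularized problems the same data $\eta_0,\xi_0,p_0$, and the same $v_0$ in a fixed chart around $\id+\eta_0$.

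\begin{theorem}\label{thm:limit}
Under the assumptions of Theorem \ref{thm:orig}, let $E$ be a reflection and let $T<T_\sharp$. Then $T_\delta>T$ for all small $\delta$. As $\delta\to0$, the regularized interface weak solutions satisfy, on $[0,T]$,
\begin{gather*}
\eta_\delta\to\eta\ \text{ in }CH^1,\qquad(\partial_t\eta_\delta,p_\delta)\to(\partial_t\eta,p)\ \text{ in }CL^2\cap L^2H^1,\\
\Phi_\delta\to\Phi\ \text{ in }C([0,T];C^1(\Gamma)),\qquad u_\delta\to u\ \text{ in }CL^2(\Omega),\qquad\nabla u_\delta\to\nabla u\ \text{ in }L^2L^2(\Omega).
\end{gather*}
Here the fluid velocities and their gradients are extended by zero. Moreover,
\begin{equation}\label{layer}
\nabla\Phi_\delta-\nabla\Phi-\Lambda\Big(\frac{1-r}\delta\Big)\,d\otimes\omega\longrightarrow0\qquad\text{uniformly on }[0,T]\times\overline{\Ob}.
\end{equation}
\end{theorem}

By \eqref{layer}, whenever $T_\sharp<T_0$ the Jacobians $J_\delta$ have no positive lower bound on $[0,T_\sharp)$ that is uniform in $\delta$.

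\begin{corollary}\label{cor:choice}
For every $T<T_0$ there is a reflection for which $T_\sharp>T$.
\end{corollary}

For the counterexamples, let $\alpha\ne1$ and $0<\gamma<1$. Put
\[
m_i=2\mu_i+\lambda_i,\qquad S=2(\mu_e+\lambda_e)(1-\gamma),\qquad P=\frac S{(1-\alpha)\gamma}.
\]
Then
\begin{equation}\label{static}
u=0,\qquad\eta=(\gamma-1)x,\qquad p=\pi=P
\end{equation}
is a stationary classical solution of the original problem, with $h=-S\omega$. It tends to zero as $\gamma\to1$. A reflection reproduces linear functions, so the initial geometry is $\gamma\,\id$ for every $\delta$.

\begin{theorem}\label{thm:counter}
Let $E$ be any reflection, and let $T_\delta$ be the existence time for the initial data \eqref{static}, with $\xi_0=0$.
\begin{enumerate}
\item[(a)] If the medium is poroviscoelastic, then $T_\delta\to T_\sharp$ as $\delta\to0$. Here $T_0=\infty$, while $T_\sharp<\infty$ if $\gamma$ is small enough.
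\item[(b)] If the medium is purely poroelastic and $\gamma$ is small enough, then $T_\delta=O(\delta)$.
\item[(c)] If the medium is purely poroelastic, then $\limsup_{\delta\to0}T_\delta<\sqrt{\rho/m_e}$ for every $\gamma\in(0,1)$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:fixed}--\ref{thm:limit} all come from one contraction argument. There are two main difficulties. First, comparing two fluid flows produces the time derivative of a rough quantity, which we absorb with a fractional derivative in time. Second, the boundary layer rules out $H^2$ bounds on $\eta$ that are uniform in $\delta$. We use instead a space of displacements that may have kinks along concentric circles.

\section{The linear subproblems}\label{sec:linear}

Throughout, $0\le s\le\frac18$. We use the following standard facts \cite{LM,Str}. Indicator functions of discs are uniformly bounded multipliers of $H^s(\R^2)$. Hence extension by zero is bounded on $H^s$ and on $H^{1+s}\cap H^1_0$. Also $H^{-s}=(H^s)'$, and $\nabla:H^{1-s}\to H^{-s}$ is bounded. For $\sigma>0$, the spaces $H^{1/2+\sigma}(\Gamma)$ and $H^{1+\sigma}$ are algebras, and the latter acts on $H^m$ for $|m|\le1+\sigma$.

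\subsection{The fluid and the pore pressure}

For the fluid, let $L_0$ be the operator on $V_0$ given by the form $\int(v\cdot w+2D(v):D(w))$ on $V_1$. For the pressure, let $L_0=1-\Delta$ on $V_0=L^2(\Ob)$, with Neumann conditions. In both cases set $V_m=D(L_0^{m/2})$ and $V_{-m}=V_m'$.

Elliptic regularity gives $V_2\subset H^2$ (see \cite{SolS} for the Stokes system), so $V_m\subset H^m$ for $0\le m\le2$. Since $L_0$ maps $V_1\cap H^{1+s}$ into $V_{s-1}$, we have $V_{1+s}=V_1\cap H^{1+s}$. Also $V_s=V_0\cap H^s$. For the fluid, this follows on passing to stream functions that vanish on $\Sigma$ and using the interpolation of $H^1_0$ and $H^2_0$ \cite[Chapter 1, \S11]{LM}.

A symmetric operator $\cA:V_1\to V_{-1}$ with $\langle\cA v,v\rangle\simeq\|v\|_{V_1}^2$ will be called \textbf{$s$-regular} if it is an isomorphism from $V_{1+s}$ to $V_{s-1}$. This property persists under perturbations that are small in the two operator norms.

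\begin{lemma}\label{lem:reg}
Suppose that $C^{-1}\|v\|_{V_1}^2\le\langle\cA v,v\rangle\le C\|v\|_{V_1}^2$ and $\|\cA\|_{V_{1+s_0}\to V_{s_0-1}}\le C$, with $s_0>0$. Then $\cA$ is $s$-regular for $0\le s\le s_1$. The number $s_1>0$ and the bounds on $\cA^{-1}$ depend only on $C$ and $s_0$.
\end{lemma}

\begin{proof}
The operator $I-C^{-1}L_0^{-1}\cA$ has norm at most $1-C^{-2}$ on $V_1$ and at most $2$ on $V_{1+s_0}$. By interpolation, its norm on $V_{1+s}$ is less than one for small $s$.
\end{proof}

Let $T\le1$ and $\vartheta=(1+s)/2$. For an interval $I$, put
\[
|v|_I^2=\int_I\int_I\frac{\|v(t)-v(t')\|_{L^2}^2}{|t-t'|^{1+2\vartheta}}\,dt\,dt',\qquad
\|v\|_{\EE}=\|v\|_{L^2V_{1+s}}+\|v\|_{L^8V_{1/4+s}}+|v|_{(0,T)}.
\]
The $\EE$ norm controls the $L^qH^{s+2/q}$ norm for $2\le q\le8$. For a function $\Xi$ on $(0,T)$, we write $[\Xi]=|\Xi|_{(-\infty,T)}$, where $\Xi=0$ for $t<0$.

\begin{lemma}\label{lem:par}
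Let $\cA_0$ be $s$-regular, and let $M_0\in L^\infty$ be symmetric and uniformly positive. The problem
\[
(M_0v+\Xi)'+\cA_0v=F,\qquad(M_0v+\Xi)(0)=M_0v_0
\]
has a unique solution in $L^2V_1$ whenever the right side below is finite, and
\[
\|v\|_{\EE}\lesssim\|v_0\|_{V_s}+\|F\|_{L^2V_{s-1}+L^{4/3}V_{s-1/2}}+[\Xi].
\]
The constant is independent of $T$. If $s>0$, the same bound holds in $CV_s$.
\end{lemma}

\begin{proof}
Expand in the eigenfunctions $\cA_0e_n=\lambda_nM_0e_n$, orthonormal with respect to $M_0$. By interpolation and duality, for $0\le m\le1$,
\[
\sum_n\lambda_n^m|v_n|^2\simeq\|v\|_{V_m}^2,\qquad\sum_n\lambda_n^{-m}|\langle F,e_n\rangle|^2\simeq\|F\|_{V_{-m}}^2 .
\]
The first equivalence extends to $m=1+s$ by $s$-regularity.

Write $F=F_1+F_2$ according to the sum space, and extend both parts by zero. Extend $\Xi$ evenly about $t=T$. Each mode solves $y'+\lambda y=F_1+F_2-\Xi'$. Represent its homogeneous part by $y_0e^{-\lambda|t|}$. The Fourier transform in time and the Hausdorff-Young inequality give, since $\vartheta<\frac34$,
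\[
\|(\lambda+|\cdot|)^\vartheta\hat y\|_{L^2}\lesssim\lambda^{\vartheta-1/2}|y_0|+\lambda^{\vartheta-1}\|F_1\|_{L^2}+\lambda^{\vartheta-3/4}\|F_2\|_{L^{4/3}}+|\Xi|_{\R}.
\]
The left side controls $\lambda^\vartheta\|y\|_{L^2}$, $\lambda^{\vartheta-3/8}\|y\|_{L^8}$ and $|y|_\R$. If $s>0$, it also controls $\lambda^{\vartheta-1/2}\|y\|_{L^\infty}$. Square and sum over the modes, using Minkowski's inequality for the exponents $\frac43\le2\le8$.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $0<\sigma\le\frac18$, and let $M_1$ be a matrix field with $M_1(0)=0$. Then
\[
[M_1v]\lesssim\big(\|M_1\|_{L^\infty H^{1+\sigma}}+\|\partial_tM_1\|_{L^2H^\sigma}\big)\|v\|_{\EE}.
\]
\end{lemma}

\begin{proof}
Normalize the bracket to one, and extend $M_1$ by zero to $t<0$. Let $\Delta_lv(t)=v(t)-v(t-l)$. Then
\[
\Delta_l(M_1v)=M_1(\cdot-l)\Delta_lv+(\Delta_lM_1)v.
\]
The first term vanishes for $t<l$, and its contribution is bounded by $|v|_{(0,T)}$.

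For the second term, let $\vartheta'=(1+s+\sigma)/2>\vartheta$. Interpolation bounds $\Delta_lM_1$ in $L^{2/\vartheta'}H^{1+\sigma-\vartheta'}$ by $C\min(l,1)^{\vartheta'}$. Moreover, $\|v\|_\EE$ bounds $v$ in $L^{2/(1-\vartheta')}H^{1+s-\vartheta'}$. The two Sobolev indices are positive and add up to one. Hence $\|(\Delta_lM_1)v\|_{L^2L^2}\lesssim\min(l,1)^{\vartheta'}\|v\|_\EE$, which is square integrable against $l^{-1-2\vartheta}dl$.
\end{proof}

\begin{lemma}\label{lem:en}
Let $M\in CL^\infty$ be symmetric and uniformly positive, with $M_t\in L^2L^2$. Suppose that $v\in L^2V_1\cap L^4L^4$ and $(Mv)'=F\in L^2V_{-1}+L^{4/3}L^{4/3}$. Then $v\in CV_0$ and
\[
\frac12\frac d{dt}\int Mv\cdot v=\langle F,v\rangle-\frac12\int M_tv\cdot v .
\]
\end{lemma}

\begin{proof}
Extend $M$ and $v$ evenly at both endpoints, and let the subscript $\eps$ denote mollification in time. The Friedrichs commutator $\partial_t((Mv)_\eps-Mv_\eps)$ is bounded in $L^{4/3}L^{4/3}$ by $C\|M_t\|_{L^2L^2}\|v\|_{L^4L^4}$. By density it tends to zero. Thus $(Mv_\eps)'\to F$ in the sum space. The identity holds for $v_\eps-v_{\eps'}$, and it shows that $v_\eps$ is Cauchy in $CV_0$. Now pass to the limit in the identity for $v_\eps$.
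\end{proof}

\subsection{The Biot displacement, uniformly in $\delta$}

In this subsection $s>0$, the medium is poroviscoelastic, and $E$ is a reflection.

Let $\cM_s$ be the Banach algebra of bounded multipliers of $H^s(\Ob)$. It contains $H^{1+s}$. If $J\in\cM_s$ and $J\ge c>0$, then $J^{-1}\in\cM_s$, with a bound depending only on $c$ and $\|J\|_{\cM_s}$. This follows from the Gagliardo formula for the $H^s$ norm and the inequality $|J^{-1}(x)-J^{-1}(x')|\le c^{-2}|J(x)-J(x')|$.

Let $\cZ_s$ be the space of displacements of the form
\[
\eta(x)=\eta_1(x)+\int_{1/2}^1W_\varrho(x/\varrho)\,d\varrho,\qquad\eta_1\in H^{2+s}(\Ob),\quad W\in L^1\big(\tfrac12,1;H^{2+s}\cap H^1_0(\Ob)\big),
\]
where $W_\varrho$ is extended by zero. Let $\cY_s\subset(H^{1-s})'$ be the space of functionals
\[
\psi\mapsto\int_{\Ob}f\cdot\psi+\int_\Gamma h\cdot\psi+\int_{1/2}^1\!\int_\Gamma h_\varrho(\omega)\cdot\psi(\varrho\omega)\,d\theta\,d\varrho,
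\]
with $f\in H^s$, $h\in H^{1/2+s}(\Gamma)$ and $(h_\varrho)\in L^1(\frac12,1;H^{1/2+s}(\Gamma))$. Both are Banach spaces for the quotient norms. Put $L=L_v+1$.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item[(a)] The maps $L_e:\cZ_s\to\cY_s$ and $L^{-1}:\cY_s\to\cZ_s$ are bounded.
\item[(b)] Uniformly in $0\le\delta\le\delta_0$, the operator $R$ is bounded on $H^m(\Ob)$ for $0\le m\le1+s$, and
\begin{gather*}
\|\nabla R\eta\|_{\cM_s}+\|R\eta\|_{H^{3/2+s}(\Gamma)}\lesssim\|\eta\|_{\cZ_s},\\
\|R^*(f,0)\|_{H^s}\lesssim\|f\|_{H^s},\qquad\|R^*(0,h)\|_{\cY_s}\lesssim\|h\|_{H^{1/2+s}(\Gamma)}.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Green's formula on the disc of radius $\varrho$ gives
\[
\langle L_iW(\cdot/\varrho),\psi\rangle=-\int_{|x|<\varrho}\dv\sigma_i(W(\cdot/\varrho))\cdot\psi+\int_\Gamma\sigma_i(W)\omega\cdot\psi(\varrho\omega)\,d\theta .
\]
The first density, extended by zero, is bounded in $H^s$. This proves the claim for $L_e$.

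If $W=0$ on $\Gamma$, then $\sigma_v(W)\omega=Q_v\partial_rW$ there, and $Q_v$ is invertible. The trace theorem therefore provides $W_\varrho\in H^{2+s}\cap H^1_0$, depending boundedly and linearly on $h_\varrho$, with $\sigma_v(W_\varrho)\omega=h_\varrho$. Subtract $L\int W_\varrho(\cdot/\varrho)\,d\varrho$ from the given functional. What remains has only the components $f$ and $h$. Its preimage under $L$ lies in $H^{2+s}$, by regularity for the Neumann problem.

(b) Because $s<\frac12$, the $H^s$ norm on a union of domains separated by a circle is equivalent to the sum of the norms on the pieces. Hence $E$ and its adjoint are bounded on $H^s$. Since $E\psi$ has no jump across $\Gamma$, the same argument for gradients shows that $E$ is bounded on $H^{1+s}$. This gives the bounds on $R$ and on $R^*(f,0)$.

The gradient of $W(\cdot/\varrho)$ is the indicator of a disc times an $H^{1+s}$ function. Thus $\|\nabla\eta\|_{\cM_s}\lesssim\|\eta\|_{\cZ_s}$. Arguing piece by piece, $\nabla E\eta$ is a multiplier of $H^s(\R^2)$. Convolution is an average of translations, so it does not increase the multiplier norm.

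Next, $\partial_\theta W\in H^{1+s}\cap H^1_0$, so $\|\eta\|_{H^{1+s}}+\|\partial_\theta\eta\|_{H^{1+s}}\lesssim\|\eta\|_{\cZ_s}$. As $R$ commutes with $\partial_\theta$, the trace bound follows.

Finally, $R^*(0,h)=E^*(\varphi_\delta*h\delta_\Gamma)$, where $\delta_\Gamma$ is arc length on $\Gamma$. On each circle, $\varphi_\delta*h\delta_\Gamma$ is the convolution in $\theta$ of $h$ with a nonnegative kernel. The masses of these kernels have integral one with respect to $r\,dr$. Thus $\varphi_\delta*h\delta_\Gamma$ is bounded in $L^1_rH^{1/2+s}_\theta$. The operator $E^*$ only changes the radial variable and multiplies by bounded functions of $r$.
\end{proof}

\begin{proposition}\label{prop:biot}
For every finite $T$, the solution of $\rho\eta_{tt}+L_v\eta_t+L_e\eta=F$ satisfies
\[
\|\eta\|_{C\cZ_s}+\|\eta_t\|_{CH^s\cap L^2H^{1+s}}\lesssim\|\eta_0\|_{\cZ_s}+\|\xi_0\|_{H^s}+\|F\|_{L^1\cY_s}+\|F\|_{L^1H^s+L^2(H^{1-s})'} .
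\]
The constant is uniform for bounded $T$. If $F$ has no component $h_\varrho$, the same holds with $H^{2+s}$ in place of $\cZ_s$ and with the norm of $(f,h)$ in place of the $\cY_s$ norm.
\end{proposition}

\begin{proof}
With $\xi=\eta_t$, the equation is
\begin{equation}\label{xieq}
\rho\xi_t+L\xi=\xi-L_e\eta+F.
\end{equation}
We have $D(L^{m/2})=H^m$ for $0\le m\le1+s$, and $L_e:H^{1+s}\to(H^{1-s})'$ is bounded. In a Galerkin approximation by eigenfunctions of $L$, test with $L^s\xi$ and apply Gronwall's lemma. This gives the bound on $\xi$.

Integrating \eqref{xieq} in time gives
\begin{equation}\label{volterra}
\eta(t)-\eta_0=L^{-1}\Big(\rho\big(\xi_0-\xi(t)\big)+\int_0^t(\xi-L_e\eta+F)\Big).
\end{equation}
With $\xi$ known, this is a linear Volterra equation for $\eta$. Its operator $L^{-1}L_e$ is bounded on $H^1$, on $H^{2+s}$, and, by Lemma \ref{lem:Z}, on $\cZ_s$. Its unique solution therefore has the stated regularity and bound.
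\end{proof}

\section{The coupled problem}\label{sec:coupled}

\subsection{The contraction}

We treat two settings together. In each we specify exponents $s,\sigma$ and a space $\LL$ of loads.

\medskip\noindent\textbf{Setting I.} Here $\delta>0$ is fixed, $E$ and the medium are arbitrary, and $\eta_0\in H^1$. We take $s=0$, $\sigma=\frac18$ and $\LL=L^1L^2(\Ob)\times L^1L^1(\Gamma)$.

\medskip\noindent\textbf{Setting II.} Here $0\le\delta\le\delta_0$, $E$ is a reflection, the medium is poroviscoelastic, and $\eta_0\in\cZ_s$. For $\delta=0$ we replace $\cZ_s$ by $H^{2+s}$. We take $0<s=\sigma\le\frac18$ and
\[
\LL=L^1H^s(\Ob)\times\big(L^1H^{1/2+s}(\Gamma)\cap L^2H^{s-1/2}(\Gamma)\big).
\]

Let $\cS_\delta(\ell)$ be the solution of \eqref{biot} with prescribed load $\ell$ and the given initial data. We measure the geometry in the norm
\[
\|\Phi\|_\GG=\|\nabla\Phi\|_{L^\infty\cM_\sigma}+\|\Phi\|_{L^\infty H^{3/2+\sigma}(\Gamma)}+\|\Phi_t\|_{L^2H^{1+\sigma}\cap L^4H^{1/2+\sigma}} .
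\]
In both settings,
\begin{equation}\label{geo}
\|R\cS_\delta(\ell_1)-R\cS_\delta(\ell_2)\|_\GG\lesssim\|\ell_1-\ell_2\|_\LL .
\end{equation}
In Setting II this follows from Lemma \ref{lem:Z} and Proposition \ref{prop:biot}, and the constant is independent of $\delta$. In Setting I, $R$ maps $L^2$ into every $C^m$, so $R^*\ell\in L^1L^2$. The linear equation \eqref{biot} then has a unique finite-energy solution, which lies in $CH^1\cap C^1L^2$ and obeys the energy identity \cite[Chapter 3, \S8]{LM}. This gives \eqref{geo}.

Given $\sX=(v,p,\ell)\in\EE\times\EE\times\LL$, let $\Phi=\id+R\cS_\delta(\ell)$, and compute all coefficients from $\Phi$ in a chart. Define $\cT_\delta\sX=(\tilde v,\tilde p,\tilde\ell)$ by
\begin{equation}\label{map}
\begin{aligned}
\big(M(0)\tilde v+(M-M(0))v\big)'+\cA(0)\tilde v&=(\cA(0)-\cA)v+F_f,\\
c_0\tilde p'+\cB(0)\tilde p&=(\cB(0)-\cB)p+p+F_p,
\end{aligned}
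\end{equation}
with initial data $v_0,p_0$, and with $\tilde\ell$ given by \eqref{loads}.

\begin{proposition}\label{prop:contr}
In either setting, suppose that $\Phi(0)$ is admissible and lies in a chart, that $\cA(0)$ and $\cB(0)$ are $s$-regular, and that $(v_0,p_0,\xi_0)\in V_s\times H^s\times H^s$. Then there are $\eps,T_1>0$ such that, for $T\le T_1$, $\cT_\delta$ is a $\frac12$-contraction of the ball $\|\sX\|\le\eps$ into itself. All the maps $\Phi(t)$ arising from this ball are admissible.

In Setting II, $\eps$ and $T_1$ are independent of $\delta$. They are also uniform over data for which $\|\eta_0\|_{\cZ_s}$, $\max J(0)^{-1}$ and the $s$-regularity constants are bounded, and $(\Psi(0),v_0,p_0,\xi_0)$ is sufficiently close, in $H^{2+s}\times V_s\times H^s\times H^s$, to a given compact set of such quadruples.
\end{proposition}

\begin{proof}
\textbf{The free solutions.} Let $e(T)$ be the sum of $T^{1/6}$, the $\EE$ norms of the solutions of \eqref{map} with $\sX$ and the right sides set to zero, and the value of $\|\Phi-\Phi(0)\|_\GG$ for $\ell=0$. We claim that $e(T)\to0$ as $T\to0$.

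For $v_1\in V_{1+s}$, apply Lemma \ref{lem:par} to the free solution minus $v_1$. This bounds the $\EE$ norm of the free solution by $C\|v_0-v_1\|_{V_s}+CT^{1/8}\|v_1\|_{V_{1+s}}$. The pressure is treated in the same way. In Setting II, the same comparison in \eqref{xieq} shows that $\xi-\xi_0$ is small in $CH^s$ and that $\xi$ is small in $L^2H^{1+s}\cap L^4H^{1/2+s}$. Then \eqref{volterra} shows that $\eta-\eta_0$ is small in $C\cZ_s$. In Setting I, $\Phi_t$ is bounded in every $C^m$. This proves the claim. The same bounds make $e(T)$ uniformly small for data close to a compact set, when $T$ is small.

\medskip\noindent\textbf{The coefficients.} Put $\eps_1=\eps+e(T)$. On the ball, \eqref{geo} gives $\|\Phi-\Phi(0)\|_\GG\lesssim\eps_1$. For small $\eps_1$, therefore, $J$ stays bounded below and $\Phi(t)$ stays in the chart. In particular $\Phi(t)$ is admissible.

The following are bounded Lipschitz functions of $\Phi\in\GG$:
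\begin{itemize}
\item $A,K\in L^\infty\cM_\sigma$ and $N,\tau,|\tau|^{-1}\in L^\infty H^{1/2+\sigma}(\Gamma)$;
\item $\nabla\Psi,(\nabla\Psi)^{-1},j,B,M\in L^\infty H^{1+\sigma}$;
\item $\Psi_t\in L^2H^{1+\sigma}\cap L^4H^{1/2+\sigma}$ and $M_t\in L^2H^\sigma$, both of which have norm $O(\eps_1)$.
\end{itemize}

\noindent\textbf{The terms of \eqref{map} and \eqref{loads}.} These are of four kinds.

(i) By Lemma \ref{lem:prod} and the duality between $H^s$ and $H^{-s}$,
\[
[(M-M(0))v]+\|(\cA-\cA(0))v\|_{L^2V_{s-1}}+\|(\cB-\cB(0))p\|_{L^2V_{s-1}}\lesssim\|\Phi-\Phi(0)\|_\GG\|\sX\|.
\]

(ii) Up to the coefficients, each term of $\mathsf b$ is a product of a factor in $L^2H^s$ and a factor in $L^4L^4$, both of size $O(\eps_1)$. Since $|\int w_1w_2w_3|\lesssim\|w_1\|_{H^s}\|w_2\|_{L^4}\|w_3\|_{H^{1/2-s}}$, we get $\|\mathsf b\|_{L^{4/3}V_{s-1/2}}\lesssim\eps_1^2$.

(iii) The term $|u|^2N$ is $O(\|v\|_{L^2H^1}^2)$ in $L^1L^1(\Gamma)$. If $s>0$, it is $O(\|v\|^2_{L^2H^{1+s}})$ in $L^1H^{1/2+s}(\Gamma)$, by the algebra property. It is also $O(\|v\|^2_{L^4H^{1/2+s}})$ in $L^2H^{s-1/2}(\Gamma)$, because $H^s(\Gamma)\subset L^{2/(1-2s)}(\Gamma)$ and $L^{1/(1-2s)}(\Gamma)\subset H^{s-1/2}(\Gamma)$.

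(iv) All other terms are linear in $(v,p,\zeta)$, and each gains a power of $T$. The boundary terms are estimated in $L^2V_{s-1}$ and $L^2H^{s-1/2}(\Gamma)$ by means of $\|w\|_{L^2L^2(\Gamma)}\lesssim T^{1/6}\|w\|_{L^3H^{2/3}}$. The terms $p$ and $A:\nabla\zeta$ lie in $L^2L^2$ and gain $T^{1/4}$ in $L^{4/3}V_{s-1/2}$. The term $f$ and the linear part of $h$ gain $T^{1/2}$ in the $L^1$ norms in time.

\medskip
Thus every term is a bounded Lipschitz coefficient times two factors of size $O(\eps_1)$, each of which is Lipschitz in $\sX$. Lemma \ref{lem:par} and \eqref{geo} give
\[
\|\cT_\delta\sX\|\le e(T)+C\eps_1^2,\qquad\|\cT_\delta\sX_1-\cT_\delta\sX_2\|\le C\eps_1\|\sX_1-\sX_2\|.
\]
Choose $\eps$ small with $C\eps\le\frac18$, and then $T_1$ such that $e(T)\le\eps/2$ for $T\le T_1$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:fixed} and \ref{thm:orig}}

\noindent\textbf{Existence.} By Korn's inequality, $\cA(0)$ is coercive. In Setting I, $s$-regularity is just the Lax-Milgram lemma. For Theorem \ref{thm:orig} we use Setting II with $\delta=0$, and $s$ small as in Lemma \ref{lem:reg}. In both cases the fixed point of $\cT_\delta$ solves \eqref{biot}, \eqref{pore} and \eqref{fluidref}. It has the required regularity by Lemmas \ref{lem:par} and \ref{lem:en} and Proposition \ref{prop:biot}.

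\medskip\noindent\textbf{Uniqueness.} Consider any solution, and write it for a short time in the same chart. If $\delta=0$, take $s$ small compared with its order. Estimates (ii)--(iv) use only the norms of $L^2H^{1+s}\cap L^4H^{1/2+s}$, and so does the estimate of $\cA$ and $\cB$ in (i). Hence $\ell\in\LL$, $\eta=\cS_\delta(\ell)$, and the right sides of \eqref{map} belong to the space in Lemma \ref{lem:par}. In particular $p\in\EE$.

To see that $v\in\EE$, note that $\|\Phi-\Phi(0)\|_\GG\to0$ as $T\to0$. By Lemmas \ref{lem:par} and \ref{lem:prod} and a Neumann series, the linear problem
\[
(M\tilde v)'+\cA(0)\tilde v=(\cA(0)-\cA)v+F_f,\qquad (M\tilde v)(0)=M(0)v_0,
\]
has a solution $\tilde v\in\EE$ for small $T$. The difference $w=v-\tilde v$ solves the homogeneous problem. Lemma \ref{lem:en}, the bound $|\int M_tw\cdot w|\lesssim\|M_t\|_{L^2}\|w\|_{L^2}\|w\|_{H^1}$ and Gronwall's lemma give $w=0$.

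So $\sX=(v,p,\ell)$ is a fixed point of $\cT_\delta$, and its norm tends to zero with $T$. It is therefore the fixed point constructed above, for a short time. Solutions are continuous in the energy norm, and regular solutions are bounded in $H^s$. The argument can thus be restarted at any time, with a smaller $s$ if necessary. This proves uniqueness and defines the maximal solutions.

\medskip\noindent\textbf{The energy equality.} Since $\nabla\Psi_t=j_tB+jB_t$, the divergence theorem gives
\[
\int_{\Of}\Big(\mathsf b\cdot v+\frac12M_tv\cdot v\Big)=-\frac12\int_\Gamma|u|^2\zeta\cdot N.
\]
By Lemma \ref{lem:en}, the power supplied to the fluid is therefore $\int_\Gamma(g\cdot u+\frac12|u|^2\zeta\cdot N)$. By the Piola identity, the power supplied in \eqref{biot} is
\[
\langle R^*\ell,\eta_t\rangle=\alpha\int_{\Ob}pA:\nabla\zeta-\int_\Gamma\big(g+\tfrac12|u|^2N\big)\cdot\zeta .
\]
Adding these two expressions to $\langle F_p,p\rangle$ leaves exactly minus the slip dissipation. This proves \eqref{energy}.

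\medskip\noindent\textbf{Continuation for $\delta>0$.} Suppose that $T_\delta<\infty$. By \eqref{energy}, $\Phi$ is Lipschitz in time with values in every $C^m$, so $\Phi(T_\delta)$ exists. If it were admissible, the solution would lie in a chart around it on a final time interval. There $v,p\in L^\infty L^2\cap L^2H^1$ by \eqref{energy}, and $\ell\in\LL$. By Lemma \ref{lem:en} and the linear theory for \eqref{biot}, all unknowns would have limits at $T_\delta$ in the energy norm. The solution could then be continued, a contradiction. \qed

\section{Passage to the limit in the regularization, $\delta\to0$}\label{sec:limit}

We work in Setting II, and write $y=(1-r)/\delta$. We first compute the effect of the regularization for a prescribed load.

\begin{lemma}\label{lem:layer}
Let $\eta_0\in H^{2+s}$, $\xi_0\in H^s$ and $\ell\in\LL$. Put $\eta=\cS_0(\ell)$ and $\bar\eta_\delta=\cS_\delta(\ell)$. Then, as $\delta\to0$:
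\begin{itemize}
\item $\bar\eta_\delta$ and $R_\delta\bar\eta_\delta$ tend to $\eta$ in $CH^{1+s}$, and their traces converge in $CH^{3/2+s}(\Gamma)$;
\item their time derivatives tend to $\eta_t$ in $CH^s\cap L^2H^{1+s}$;
\item $\nabla R_\delta\bar\eta_\delta-\nabla\eta-\Lambda(y)\,d\otimes\omega\to0$ uniformly, with $d$ given by \eqref{dode}.
\end{itemize}
\end{lemma}

\begin{proof}
All these quantities are linear in $(\eta_0,\xi_0,\ell)$. By Lemma \ref{lem:Z} and Proposition \ref{prop:biot}, they are bounded uniformly in $\delta$. We may therefore assume that $\ell$ is smooth. Introduce the corrector
\[
c_\delta=\delta\,G_1(y)\,d(t,\omega),\qquad G_1(y)=\int_y^\infty G .
\]
Then $\nabla c_\delta=G(y)\,d\otimes\omega+O(\delta)$, and
\[
\sigma_i(c_\delta)\omega=Q_id+O(\delta)\ \text{ on }\Gamma,\qquad\dv\sigma_i(c_\delta)=\delta^{-1}k(y)Q_id+O(1).
\]
On the other hand, \eqref{refl} and \eqref{profile} show that $R^*(0,h)$ has density $\delta^{-1}k(y)h(t,\omega)+O(1)$. The $O(1)$ terms are supported in a layer of width $O(\delta)$, and their angular derivatives are bounded. They are therefore $O(\delta)$ in $\cY_s$. By \eqref{dode},
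\[
\rho\,\partial_t^2c_\delta+L_v\partial_tc_\delta+L_ec_\delta=R^*(0,h)-h\delta_\Gamma+O(\delta)\qquad\text{in }L^\infty\cY_s .
\]
Also $R^*(f,0)\to f$ in $L^\infty H^s$: it converges in $L^2$, and it is bounded in $H^{s'}$ for $s<s'<\frac12$ by the proof of Lemma \ref{lem:Z}. Finally, $c_\delta(0)=0$ and $\partial_tc_\delta(0)\to0$ in $H^s$.

Proposition \ref{prop:biot} now shows that $\bar\eta_\delta-\eta-c_\delta\to0$ in $C\cZ_s$, and that its time derivative tends to zero in $CH^s\cap L^2H^{1+s}$. The functions $c_\delta$, $\partial_tc_\delta$ and $\partial_\theta c_\delta$ are $O(\delta^{1/2-s})$ in $CH^{1+s}$. Moreover, $R_\delta$ commutes with $\partial_\theta$ and tends strongly to the identity on $H^s$ and $H^{1+s}$. This proves the first two assertions.

For the third, $\nabla R_\delta\eta\to\nabla\eta$ uniformly, because $E$ preserves $C^1$. Also $\nabla R_\delta c_\delta=\Lambda(y)\,d\otimes\omega+O(\delta)$. The remainder is handled by Lemma \ref{lem:Z}(b).
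\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
\textbf{Uniform constants.} On $[0,T]$ the limiting solution has some order $s_0\le\frac18$. Let $\ell$ be its load, and put $\bar\eta_\delta=\cS_\delta(\ell)$. These displacements are bounded in $C\cZ_{s_0}$. On $\Gamma$ we have
\[
\det(\nabla\Phi+\Lambda\,d\otimes\omega)=J-\Lambda\,d\cdot N.
\]
Since $T<T_\sharp$, Lemma \ref{lem:layer} shows that the Jacobians of $\id+R_\delta\bar\eta_\delta$ are bounded below for small $\delta$.

Cover $[0,T]$ by finitely many closed intervals, on each of which $\Phi(t)$ lies in one chart. By Lemma \ref{lem:reg}, we can fix $s\in(0,s_0)$ such that the operators $\cA(t)$ and $\cB(t)$ of the limiting solution, and the operators $\cB$ associated with $\bar\eta_\delta(t)$, are uniformly $s$-regular. The quadruples $(\Psi,v,p,\eta_t)(t)$ form a compact set at this level of regularity.

Proposition \ref{prop:contr} thus gives one pair $(\eps,T_1)$ valid, for every starting time $t$, for all data sufficiently close to $(v(t),p(t),\eta_t(t),\bar\eta_\delta(t))$. Choose a partition $0=t_0<\dots<t_n=T$ of mesh at most $T_1$, subordinate to the charts.

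\medskip\noindent\textbf{The induction.} We claim that, for each $i$ and small $\delta$, the regularized solution exists on $[0,t_i]$, and that
\begin{equation}\label{ind}
\ell_\delta\to\ell\ \text{ in }\LL\text{ on }(0,t_i),\qquad(v_\delta,p_\delta)(t_i)\to(v,p)(t_i)\ \text{ in }V_s\times H^s .
\end{equation}
This is clear for $i=0$. Assume it for $i$. By Proposition \ref{prop:biot}, $\eta_\delta(t_i)-\bar\eta_\delta(t_i)\to0$ in $\cZ_s$. With Lemma \ref{lem:layer}, it follows that $\partial_t\eta_\delta(t_i)$ converges in $H^s$ and $\Psi_\delta(t_i)$ converges in $H^{2+s}$. A change of chart at $t_i$ preserves \eqref{ind}, since the transition maps converge in $C^1$ and the Piola matrices converge in $H^{1+s}$.

Proposition \ref{prop:contr} therefore gives a fixed point $\sX_\delta$ on $[t_i,t_{i+1}]$. By Theorem \ref{thm:fixed}, it continues the regularized solution. By Theorem \ref{thm:orig}, the limiting solution $\sX$ is the fixed point of $\cT_0$ in the same ball. Hence
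\[
\|\sX_\delta-\sX\|\le2\|\cT_\delta\sX-\sX\|,
\]
and we must show that the right side tends to zero.

The displacement used in $\cT_\delta\sX$ is driven by $\ell_\delta$ before $t_i$ and by $\ell$ afterwards. By \eqref{ind} and Proposition \ref{prop:biot}, it differs from $\bar\eta_\delta$ by $o(1)$ in the norms of that proposition. Lemma \ref{lem:layer} then shows that $\zeta$, and all the coefficients listed in the proof of Proposition \ref{prop:contr} other than $A$ and $K$, converge in the norms used there.

The matrices $\nabla\Phi_\delta$ are bounded in $C\cM_s$ and converge in $CH^s$. By density of smooth functions, they converge strongly as operators on $H^s$. The same holds for $A_\delta$ and $K_\delta$, since $A_\delta-A$ and $K_\delta-K$ are sums of bounded multipliers times entries of $\nabla\Phi_\delta-\nabla\Phi$. This suffices, by dominated convergence in time, because $A_\delta$ and $K_\delta$ act only on the fixed function $\nabla p$ and on the strongly convergent $\nabla\zeta_\delta$. Thus $\tilde\ell\to\ell$ in $\LL$, and $\tilde p\to p$ in $\EE$ by Lemma \ref{lem:par}.

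For the fluid, shift $t_i$ to $0$. The difference $w=\tilde v-v$ solves
\[
(M_\delta(0)w+\Xi)'+\cA_\delta(0)w=(\cA-\cA_\delta)v+F_{f,\delta}-F_f,
\]
with initial value $v_\delta(0)-v(0)$, where
\[
\Xi=\big(M_\delta-M-M_\delta(0)+M(0)\big)v+\big(M_\delta(0)-M(0)\big)\big(v-v(0)\big).
\]
Since $\vartheta>\frac12$, Hardy's inequality gives $[v-v(0)]<\infty$. With Lemma \ref{lem:prod}, we obtain $[\Xi]\to0$. Hence $w\to0$ in $\EE$, and so $\sX_\delta\to\sX$.

Applying Lemma \ref{lem:par} in the same way to $v_\delta-v$ and $p_\delta-p$ gives convergence in $CV_s$. This proves \eqref{ind} for $i+1$.

\medskip\noindent\textbf{Conclusion.} We have shown that $T_\delta>T$, that $v_\delta$ and $p_\delta$ converge in $CV_s\cap L^2V_{1+s}$ in each chart, and that $\eta_\delta-\bar\eta_\delta\to0$ in the norms of Proposition \ref{prop:biot}. All the stated convergences now follow from Lemmas \ref{lem:Z} and \ref{lem:layer}.
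\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:choice}]
Take $b=(1,\eps)$ and $a=(-1-\eps,\,2)/(1-\eps)$. These satisfy \eqref{refl}. With $\Theta(y)=\int_y^\infty\varphi_1$, we have
\[
G(y)=\frac{2\big(\Theta(y/\eps)-\eps\Theta(y)\big)}{1-\eps}.
\]
Therefore $\|\Lambda\|_{L^\infty}\lesssim(1+\sum_j|a_j|)\|G\|_{L^1}\lesssim\eps$. Since $J$, $d$ and $N$ do not depend on $E$, it suffices to take $\eps$ small.
\end{proof}

\section{Loss of weak-classical consistency}\label{sec:counter}

We prove Theorem \ref{thm:counter}. All estimates below are for times $t<T_\delta$.

\subsection{Symmetry and energy}

The problem and the data are invariant under $O(2)$. By Theorem \ref{thm:fixed}, the solution is radial. A radial divergence-free field that vanishes on $\Sigma$ is zero, so $u=0$. Write
\[
\eta=\big((\gamma-1)r+z(t,r)\big)\omega,\qquad p=P+q(t,r),\qquad\Phi=X(t,r)\,\omega,\qquad X=\gamma r+Rz .
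\]
Here we identify $z$ with the vector field $z\omega$. Admissibility implies $X_r>0$.

Taking $\chi=1$ in \eqref{pore} gives $c_0\int_{\Ob}q=(1-\alpha)\pi(X(t,1)^2-\gamma^2)$. Inserting this in \eqref{energy} yields
\[
\frac\rho2\|z_t\|_{L^2}^2+\frac12\langle L_ez,z\rangle+\frac{c_0}2\|q\|_{L^2}^2+\frac{\pi S}\gamma(Rz)(t,1)^2+\mathsf D(t)=2\pi S\,(z-Rz)(t,1),
\]
where $\mathsf D(t)$ is the dissipation up to time $t$. The right side is at most $C\delta^{1/2}\|z\|_{H^1}$. For radial fields, $\langle L_ez,z\rangle\gtrsim\|z\|_{H^1}^2$. Hence
\begin{equation}\label{small}
\|z_t\|_{L^2}^2+\|z\|_{H^1}^2+\|q\|_{L^2}^2+\mathsf D(t)\lesssim\delta .
\end{equation}
Fix $r_0>0$. On $r\ge r_0$, \eqref{small} gives
\begin{equation}\label{point}
|z|+|X-\gamma r|\lesssim\delta^{1/2},\qquad|X_r|+|X_t|\lesssim1,\qquad|X_{rr}|+|X_{rt}|\lesssim\delta^{-1}.
\end{equation}
The Darcy dissipation is $2\pi\kappa\iint Xq_r^2/X_r\,dr\,dt$. Consequently
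\begin{equation}\label{qsmall}
\int_0^t\!\!\int_{r_0}^1q_r^2\,dr\,dt'\lesssim\delta,\qquad\|q\|^2_{L^\infty(r_0,1)}\lesssim\delta+\delta^{1/2}\|q_r\|_{L^2(r_0,1)} .
\end{equation}

\subsection{The boundary layer: proof of (a) and (b)}

Let $y=(1-r)/\delta$, and regard $Y=z_r$ and $V=z_t$ as functions of $(t,y)$. By \eqref{small} they are bounded in $L^\infty L^2(0,1/(2\delta))$. Locally in $y$, we have $X_r=\gamma+\varphi_1*Y^E+O(\delta)$. Thus every weak limit $Y$ satisfies
\begin{equation}\label{pos}
\gamma+\varphi_1*Y^E\ge0\qquad\text{for }y\ge0 .
\end{equation}

Test \eqref{biot} with $\psi=\chi(y)\omega$, where $\chi\in C_c^\infty([0,\infty))$. We have
\[
h=-(1-\alpha)(P+q)X\omega\ \text{ on }\Gamma,\qquad R\psi\cdot\omega=\chi(0)+\int_0^\infty G\chi'+O(\delta)\ \text{ on }\Gamma,
\]
and $\langle L_e((\gamma-1)x),\psi\rangle=-2\pi S\chi(0)$. Hence
\begin{equation}\label{inner}
\rho\delta\int V\chi\,dy-m_v\int Y\chi'\,dy=\int_0^t\!\!\int(m_eY-SG)\chi'\,dy\,dt'+\mathrm{error}.
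\end{equation}
By \eqref{point} and \eqref{qsmall}, the error is $o(1)$ for bounded $t$. It is $o(\delta)$ if $m_v=0$ and $t=O(\delta)$. Indeed, the bulk force contributes at most $C\delta^{1/2}\int_0^t\|q_r\|_{L^2(1/2,1)}$, the pressure on $\Gamma$ at most $C\int_0^t|q(t',1)|$, and the remaining terms under the time integral are $O(\delta^{1/2})$.

\medskip\noindent\textbf{Proof of (a).} The limit of \eqref{inner} is $m_vY_t+m_eY=SG$, with $Y(0)=0$. Thus
\[
Y=|d(t)|\,G,\qquad\text{where}\quad d(t)=\frac S{m_e}\big(1-e^{-m_et/m_v}\big)\omega
\]
is the solution of \eqref{dode}. By \eqref{pos}, $\gamma+|d(t)|\Lambda\ge0$ on $[0,\infty)$ for all $t<\limsup T_\delta$. On the other hand, $J-\Lambda\,d\cdot N=\gamma(\gamma+|d|\Lambda)$, and $|d|$ is strictly increasing. Hence $\limsup T_\delta\le T_\sharp$. Theorem \ref{thm:limit} gives $\liminf T_\delta\ge T_\sharp$.

Next, $-G^E$ is the derivative of the reflection of $G_1$. Therefore
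\[
\int_0^\infty\Lambda=\int_0^\infty kG_1=\int_0^\infty G-\int_0^\infty G^2=-\int_0^\infty G^2<0 .
\]
So $\min_{y\ge0}\Lambda<0$. It follows that $T_\sharp<\infty$ exactly when $\gamma<(S/m_e)|\min_{y\ge0}\Lambda|$, which holds for small $\gamma$. \qed

\medskip\noindent\textbf{Proof of (b).} Let $c=\sqrt{m_e/\rho}$ and $t=\delta\hat t$. By \eqref{inner} and $Y_{\hat t}=-V_y$, a subsequence of $(Y,V)$ converges weakly at each $\hat t$. The limit solves
\[
\rho V_{\hat t}=-(m_eY-SG)_y,\qquad Y_{\hat t}=-V_y,\qquad(m_eY-SG)|_{y=0}=0,
\]
with zero initial data. Let $\tilde G$ be the odd extension of $G$. D'Alembert's formula gives, for $y$ beyond the support of $G$,
\begin{equation}\label{pulse}
Y=V/c=U_0(y-c\hat t),\qquad U_0:=-\frac S{2m_e}\tilde G .
\end{equation}
The function $\varphi_1*\tilde G$ is odd. It is not zero, since the Fourier transform of $\varphi_1$ has isolated zeros. Hence $\gamma+\min\varphi_1*U_0<0$ for small $\gamma$. For a fixed large $\hat t$, this contradicts \eqref{pos} if $T_\delta>\delta\hat t$ along a sequence $\delta\to0$. Thus $T_\delta=O(\delta)$. \qed

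\subsection{Focusing: proof of (c)}

Suppose that $\liminf T_\delta\ge1/c$ along a sequence $\delta\to0$. We follow the pulse \eqref{pulse} towards the origin. Put $r(t)=1-ct$, fix $t_1<1/c$, and work on $t\le t_1$, $r\ge r_0:=r(t_1)/2$. From now on $y$ denotes the moving variable, defined by $r=r(t)-\delta y$. For $y$ in a bounded set, the points considered lie outside the boundary layer once $t\ge C\delta$.

\medskip\noindent\textbf{Step 1: the Riemann invariants.} Let $w=r^{1/2}z$ and $U^\pm=\frac12(w_r\pm w_t/c)$. Outside the boundary layer, \eqref{biot} gives
\begin{equation}\label{char}
(\partial_t\mp c\partial_r)U^\pm=\pm\mathsf F,\qquad\mathsf F=\frac1{2c}\Big(\frac{r^{1/2}}\rho(\varphi_\delta*f)\cdot\omega-\frac{3c^2w}{4r^2}\Big),\qquad f=-\alpha\frac Xrq_r\,\omega .
\end{equation}
By \eqref{point} and \eqref{qsmall}, $\|\mathsf F\|_{L^2(dt\,dr)}\lesssim\delta^{1/2}$.

Multiply the equation for $U^-$ by $U^-$ and by a cutoff vanishing near $r_0$. Integrate over $\{t\ge C\delta,\ r<r(t)-\delta y\}$. The flux through the moving boundary gives
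\[
\int_{C\delta}^{t_1}|U^-(t,r(t)-\delta y)|^2\,dt\lesssim\delta.
\]
So $U^-\to0$ strongly in $L^2_{loc}(dt\,dy)$.

In the variables $(t,y)$, the function $U^+$ is bounded in $L^\infty L^2$, with a bound independent of $t_1$, by \eqref{small}. Its time derivative $\mathsf F$ is bounded in $L^2(dt\,dy)$. A subsequence therefore converges to some $U$, weakly in $L^2_{loc}(dy)$ and uniformly in $t$. By \eqref{pulse}, applied at $t=C\delta$, we have $U(0)=U_0$. Set $W=\varphi_1*U$. Convolution turns this weak convergence into strong convergence, so
\begin{equation}\label{strong}
X_r\to\gamma+r(t)^{-1/2}W,\qquad X_t\to c\,r(t)^{-1/2}W\qquad\text{boundedly and in }L^2_{loc}(dt\,dy).
\end{equation}

\medskip\noindent\textbf{Step 2: the pore pressure.} For a radial test function $\Theta$ with compact support in $(0,t_1)\times(r_0,1)$, equation \eqref{pore} reads
\begin{equation}\label{radpore}
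\iint X\Big(\frac{\kappa q_r}{X_r}-\alpha X_t\Big)\Theta_r\,dr\,dt=c_0\iint q\,\Theta_t\,r\,dr\,dt .
\end{equation}
We have no lower bound on $X_r$, so we choose $\Theta_r$ proportional to $X_r$. Let $\chi(t,y)$ be a test function, and let $\chi_0\in C_c^\infty(\R)$ equal one near $0$. For large $n$ put
\[
\Theta=\chi_0(\hat X/n)\int_{-\infty}^yX_r\,\chi\,dy',\qquad\hat X=\int_0^yX_r\,dy'=\gamma y+O(|y|^{1/2}).
\]
The last estimate comes from \eqref{small}. Thus $\Theta$ is supported in $|y|\le Cn$, and $\Theta_y=X_r(\chi+e_n)$, where $|e_n|\lesssim n^{-1}$ and $e_n$ has the same support bound.

By \eqref{point}, $|\Theta_t|\le C_n\delta^{-1}$ at fixed $r$. Since the support has width $O(n\delta)$, the right side of \eqref{radpore} tends to zero by \eqref{qsmall}. Both $q_r$ and $X_tX_r$ are bounded in $L^2(dt\,dy)$, so the contribution of $e_n$ is $O(n^{-1/2})$. Letting $\delta\to0$ and then $n\to\infty$, we obtain
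\[
\kappa q_r-\alpha X_tX_r\rightharpoonup0\qquad\text{in }L^2_{loc}(dt\,dy).
\]

\medskip\noindent\textbf{Step 3: the profile equation.} We can now pass to the limit in \eqref{char}, using \eqref{strong}. With a diagonal argument as $t_1\uparrow1/c$, we obtain $U\in L^\infty(0,1/c;L^2(\R))$ such that
\begin{equation}\label{prof}
U_t=-c_1\,\varphi_1*\Big(\big(\gamma+r(t)^{-1/2}W\big)W\Big),\qquad W=\varphi_1*U\ge-\gamma\,r(t)^{1/2},\qquad c_1=\frac{\alpha^2\gamma}{2\kappa\rho}.
\end{equation}
The inequality is the limit of $X_r>0$.

The function $W$ is bounded. We may therefore view \eqref{prof} as a linear differential equation for $U$, whose generator has norm $O(r(t)^{-1/2})$ on both $L^1$ and $L^2$. This norm is integrable on $(0,1/c)$, and $U_0\ne0$. Hence $U(t)$ converges in $L^1\cap L^2$, as $t\uparrow1/c$, to some $U_*\ne0$.

Integrating \eqref{prof} in $y$ gives $\frac d{dt}\int U\le-c_1\gamma\int U$. Since $U_0$ is odd, it follows that $\int U_*\le0$. But the inequality in \eqref{prof} gives $\varphi_1*U_*\ge0$. So $\varphi_1*U_*=0$, and hence $U_*=0$. This contradiction proves (c). \qed

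\section{Conclusions}\label{sec:concl}

For each $\delta>0$, the regularized interface problem has a unique finite-energy solution up to geometric degeneracy. Whether $\delta$ can be removed depends on the medium. For a poroviscoelastic medium it can: the original problem has a unique regular solution, and the regularized solutions converge to it up to the sharp time $T_\sharp$. For a purely poroelastic medium, the existence time can tend to zero with $\delta$, even when the original problem has a global smooth solution.

Several questions remain open. We have not proved existence for the original purely poroelastic problem; Theorem \ref{thm:counter} shows only that this regularization, started from the same data, cannot in general approximate it. Our counterexamples require $\alpha\ne1$, and our analysis of the limit is restricted to reflections and to the two-dimensional geometry of \cite{KCM}. Finally, the proof of Corollary \ref{cor:choice} shows that the layer weakens when the regularization nearly preserves the trace on $\Gamma$. It would be interesting to know whether such a regularization, varying with $\delta$, is consistent in the purely poroelastic case.

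\end{document}
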